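# Finiteness of orbits on double flag varieties, without tangent spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nishiyama and Ochiai proved that the double flag variety $G/P\times K/Q$ of a symmetric pair has finitely many $K$-orbits whenever an associated triple flag variety has finitely many $G$-orbits. We give a short proof that uses no Lie algebras, tangent spaces, smoothness or structure theory of reductive groups. The orbits are distinguished by conjugacy classes of involutions. There are finitely many such classes because the map $t\mapsto tst$ on involutions has a fibre with an isolated point.

## 1. The theorem and its known proofs

The main theorem of [NO] (Theorem 1 there, restated as Theorem 3.1) is the following.

**Theorem 1 (Nishiyama–Ochiai).** *Let $G$ be a connected complex reductive group, $\theta$ an involutive automorphism of $G$, and $K=G^\theta$. Let $P$ and $P'$ be parabolic subgroups of $G$ with $\theta(P')=P'$, and put $Q=P'\cap K$. If $G$ has finitely many orbits on $G/P\times G/\theta(P)\times G/P'$, then $K$ has finitely many orbits on $G/P\times K/Q$.*

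### Previous work

The proof in [NO] extends Miličić's proof [Mi] that $K$ has finitely many orbits on the flag variety. It embeds the double flag variety in the triple one by a twisted diagonal. It then intersects the image with a $G$-orbit and with an orbit of a second, twisted action, indexed by the Bruhat decomposition. A comparison of three tangent spaces shows that the $K$-orbits are open in this intersection.

Fresse and Nishiyama [FN1] proved that certain maps between orbit sets are injective under square-root hypotheses on subgroups. In [FN2] they extend this embedding theory, apply it to triple flag varieties, and recover results of [NO]. In the generality of Theorem 1, the natural map of orbit sets need not be injective (see §4).

The shortest route I know from the literature is through a theorem of Richardson [Ri]. It says that if a linearly reductive group $A$ acts on an algebraic group $H$ by automorphisms, and compatibly on a homogeneous $H$-space $Y$, then $(H^A)^\circ$ has finitely many orbits on $Y^A$. One applies this with $A=\mathbb Z/2$ to the $P'$-orbits in $G/P\times G/\theta(P)$ that meet the twisted diagonal.

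Richardson's theorem contains the whole difficulty, and the argument behind it is again infinitesimal. A tangent vector to $Y^A$ at $y$ has the form $\xi\cdot y$ with $\xi\in\operatorname{Lie}P'$. Averaging replaces $\xi$ by $\frac12(\xi+\theta\xi)$, which lies in $\operatorname{Lie}Q$. So $Qy$ has the same tangent space as $Y^A$, and is therefore open in it. I take this streamlined argument as the benchmark.

### What is new

The contribution is a proof with no infinitesimal step. That step, with the theory needed to justify it, is replaced by the identity $(s+t)(s-t)=0$ for commuting involutions. Coset spaces such as $G/P$ are used only as sets.

| Ingredient | [NO] | Via [Ri] | Here |
|---|---|---|---|
| Bruhat decomposition and a second $G$-action | yes | no | no |
| Variety structure on coset spaces and orbits | yes | yes | no |
| Tangent spaces and smoothness of orbits | yes | yes | no |
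| Surjectivity of the differential of an orbit map | yes | yes | no |
| The Lie algebra of a fixed group is the fixed Lie algebra | yes | yes | no |
| Basic facts on components, dimension and images | yes | yes | yes |

With no extra work, the proof gives the following more general statement. I claim novelty only for the proof, since this statement can also be extracted from [Ri].

**Theorem 2.** *Let $G$ be a linear algebraic group over an algebraically closed field $k$ of characteristic $\ne2$, and let $\theta$ be an automorphism of $G$ with $\theta^2=1$. Let $P$ and $H$ be closed subgroups with $\theta(H)=H$, and put $Q=H^\theta$. Then the map of orbit sets*
$$
\pi:\ Q\backslash(G/P)\longrightarrow H\backslash\bigl(G/P\times G/\theta(P)\bigr),\qquad
Q\cdot gP\longmapsto H\cdot\bigl(gP,\ \theta(g)\theta(P)\bigr),
$$
*has finite fibres.*

**Theorem 2 implies Theorem 1.** If a group $A$ acts on a set $Y$ and $B$ is a subgroup, then the $A$-orbits on $Y\times A/B$ correspond bijectively to the $B$-orbits on $Y$. So for $H=P'$, the hypothesis of Theorem 1 says that the target of $\pi$ is finite, and the conclusion says that its source is finite. ∎

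### Textbook facts used

The topology is the Zariski topology. A variety has finitely many irreducible components, and products and images of irreducible varieties are irreducible. In a linear algebraic group $\Gamma$, exactly one irreducible component contains $1$, and it is a subgroup $\Gamma^\circ$ [Hu, §§1.3, 1.4, 7.3].

If $f:Z\to W$ is a dominant morphism of irreducible varieties, then every component of a nonempty fibre has dimension at least $\dim Z-\dim W$, and $f(Z)$ contains a nonempty open subset of $W$ [Hu, §§4.1, 4.3]. We use this only in the following form.

> **(∗)** If $Z$ is irreducible and some fibre of a morphism $f:Z\to Z$ has an isolated point, then $f(Z)$ contains a nonempty open subset of $Z$.

Indeed, for $W=\overline{f(Z)}$ the isolated point forces $\dim W=\dim Z$, so $W=Z$.

## 2. Involutions

We call $s$ an *involution* if $s^2=1$.

**Lemma.** *The involutions of a closed subgroup $\Gamma\subset \mathrm{GL}_n(k)$ form finitely many classes under conjugation by $\Gamma^\circ$.*

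*Proof.* Let $Z$ be an irreducible component of the variety of involutions of $\Gamma$. It suffices to show that any two points of $Z$ are $\Gamma^\circ$-conjugate. Conjugation by $\Gamma^\circ$ preserves $Z$, because the image of $\Gamma^\circ\times Z$ is an irreducible set of involutions containing $Z$.

Fix $s\in Z$. The set $Zs$ is irreducible and contains $1$, so it lies in $\Gamma^\circ$. Hence
$$
f_s(t)=tst=(ts)\,s\,(ts)^{-1}
$$
defines a morphism $f_s:Z\to Z$ whose values are $\Gamma^\circ$-conjugate to $s$. Clearly $f_s(s)=s$.

If $f_s(t)=s$, then $t$ commutes with $s$, so
$$
(s+t)(s-t)=0 .
$$
On the open set where $\det(s+t)\neq0$, this forces $t=s$. That open set contains $s$, because $2\ne0$. Thus $s$ is an isolated point of its fibre, and by (∗) the image of $f_s$ contains a nonempty open subset of $Z$.

Since $Z$ is irreducible, the images of $f_s$ and $f_{s'}$ meet for any $s,s'\in Z$. So $s$ and $s'$ are $\Gamma^\circ$-conjugate. ∎

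## 3. Proof of Theorem 2

**Notation.** We may assume that $G$ is closed in $\mathrm{GL}_n(k)$ and that $\theta$ is conjugation by an involution $\sigma\in\mathrm{GL}_n(k)$. To arrange this, start from any matrix realization of $G$, replace $g$ by $\operatorname{diag}(g,\theta(g))$, and let $\sigma$ swap the two blocks.

Regard $X=G/P$ as a subset of the coset set $\mathrm{GL}_n(k)/P$. Since $\sigma gP=\theta(g)\sigma P$, the set $\sigma X$ is the $G$-orbit of $\sigma P$, a point with stabilizer $\theta(P)$. This identifies $\sigma X$ with $G/\theta(P)$, and $\pi$ becomes
$$
\pi(Qy)=H\cdot(y,\sigma y)\qquad(y\in X).
$$

**The argument.** Fix $x=gP\in X$. The stabilizer of $(x,\sigma x)$ in $H$ is the closed $\theta$-stable subgroup
$$
S=H\cap gPg^{-1}\cap\theta(gPg^{-1}).
$$
So $\Gamma=S\cup S\sigma$ is a closed subgroup of $\mathrm{GL}_n(k)$, and $\Gamma^\circ\subset S$.

For each $y\in X$ with $\pi(Qy)=\pi(Qx)$, choose $h_y\in H$ such that
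$$
h_yx=y,\qquad h_y\sigma x=\sigma y,
$$
and put $s_y=h_y^{-1}\sigma h_y$. This involution sends $x$ to $h_y^{-1}\sigma y=\sigma x$, so it interchanges $x$ and $\sigma x$. Therefore the element $s_y\sigma=h_y^{-1}\theta(h_y)$ of $H$ fixes both points. Hence $s_y\in S\sigma\subset\Gamma$.

Suppose that $s_z=a\,s_y\,a^{-1}$ for two such points $y,z$ and some $a\in S$. Then $q=h_z\,a\,h_y^{-1}\in H$ satisfies
$$
q\sigma q^{-1}=h_z\,a\,s_y\,a^{-1}h_z^{-1}=h_z\,s_z\,h_z^{-1}=\sigma,
\qquad
qy=h_z\,a\,x=z .
$$
So $q\in Q$ and $Qy=Qz$.

By the Lemma, the involutions $s_y$ lie in finitely many $S$-conjugacy classes. Hence the fibre of $\pi$ through $Qx$ is finite. ∎

This completes the proof of Theorems 1 and 2.

## 4. Complements

**The fibres exactly.** The assignment $Qy\mapsto[s_y]$ is a bijection from the fibre of $\pi$ through $Qx$ onto the set of $S$-conjugacy classes of those elements of $S\sigma$ that are $H$-conjugate to $\sigma$.

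It is well defined because $h_y$ is unique up to right multiplication by $S$, and replacing $(y,h_y)$ by $(qy,qh_y)$ with $q\in Q$ leaves $s_y$ unchanged. Injectivity was proved in §3. For surjectivity, let $s=h^{-1}\sigma h\in S\sigma$ with $h\in H$. Then $sx=\sigma x$, that is, $\sigma hx=h\sigma x$. So $s$ arises from $y=hx$ and $h_y=h$.

**An example.** Take $G=H=\mathrm{GL}_2$, $X=\mathbb P^1$ and $\sigma=\operatorname{diag}(1,-1)$, so that $Q$ is the diagonal torus. The conjugates of $\sigma$ preserving a given line form two classes under its stabilizer, according to their eigenvalue on that line. Those interchanging two given lines form one class under the stabilizer of both lines. This gives the three orbits $\{0\}$, $\{\infty\}$ and $k^\times$. The first two have the same image under $\pi$.

**Sphericity.** The corollary [NO, Theorem 5.2] follows as it does there. In the setting of Theorem 1, suppose that $G/P\times G/\theta(P)$ is $G$-spherical. Choose a $\theta$-stable Borel subgroup $B$, which exists by [St, Theorem 7.5]. A Borel subgroup has finitely many orbits on a spherical variety [Br, Vi]. By Theorem 2 with $H=B$, the group $B^\theta$ has finitely many orbits on $G/P$. So does its identity component, and so does any Borel subgroup of $K$ containing that connected solvable group. Thus $G/P$ is $K$-spherical.

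The other finiteness criterion of that paper, [NO, Theorem 3.4], is independent of Theorem 1 and is not treated here.

## 5. Sources of the ideas

The twisted diagonal $y\mapsto(y,\sigma y)$ comes from [Mi] and [NO]. The passage from orbits to classes of involutions is the standard twisting argument of nonabelian cohomology [Se, I.5.4], written out for $\mathbb Z/2$. Related arguments appear in [Sp] and [FN1].

The statement of the Lemma is classical, and is usually proved by infinitesimal rigidity (compare [We, Ri]). The product $tst$ is the point reflection from the theory of symmetric spaces [Lo]. The pattern of proving two maps dominant and intersecting their images is borrowed from the usual proof of Lang's theorem [La]. I know of no earlier occurrence of the proof in §2, or of its use for Theorem 1.
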